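```latex
\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{From Strong Cliques toward the Fractional\\
Erd\H{o}s--Ne\v{s}et\v{r}il Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that the edges of a graph of
maximum degree $\Delta$ can be partitioned into $\frac54\Delta^2$ induced
matchings. Lu, Qiao, Ying and Song recently proved the corresponding bound
for strong cliques, while the best known coefficient for colorings is
$1.3332$. We study two relaxations that lie between these problems. First,
we show that every set $F$ of edges contains an induced matching of the host
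graph with at least $|F|/(\frac{41}{32}\Delta^2)$ edges. If $F$ contains no
triangle, then $\frac{41}{32}$ can be replaced by the optimal coefficient
$\frac54$, whatever the host graph is. Second, we prove the conjectured bound
$\frac54\Delta^2$ for the fractional strong chromatic index whenever the dual
linear program has an optimal solution that is positive on every edge. Both
results hold for every $\Delta$, and no computer is used. The fractional
conjecture in full remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

Graphs are finite and simple, and have at least one edge. We write $N_G(v)$,
$d_G(v)$ and $\Delta(G)$ for neighborhoods, degrees and the maximum degree.
Two edges \emph{conflict} if they are equal, have a common endpoint, or are
joined by an edge. A \emph{strong clique} is a set of pairwise conflicting
edges, and an \emph{induced matching} is a set of edges in which no two
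distinct members conflict. These are the cliques and the independent sets of
$L(G)^2$, the square of the line graph. An edge is \emph{dominating} if it
conflicts with every edge of the graph.

For $F\subseteq E(G)$, let $\nu_G(F)$ be the largest size of an induced
matching of $G$ contained in $F$. Edges outside $F$ still create conflicts.
The \emph{Hall ratio} of $L(G)^2$ is
\[
 \rho(L(G)^2)=\max_{\varnothing\ne F\subseteq E(G)}\frac{|F|}{\nu_G(F)}.
\]
The \emph{fractional strong chromatic index} $\chi_f(L(G)^2)$ is the minimum
of $\sum_M x_M$ over nonnegative weights on the induced matchings $M$ with
$\sum_{M\ni e}x_M\geq1$ for every edge $e$. By linear programming duality,
\begin{equation}\label{eq:dual}
 \chi_f(L(G)^2)=\max\bigl\{y(E(G)) : y\geq0,\ y(M)\leq1
 \text{ for every induced matching }M\bigr\},
\end{equation}
where $y(S)=\sum_{e\in S}y_e$. We call a maximizer in \eqref{eq:dual} an
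\emph{optimal weighting}. The Hall ratio is the maximum in \eqref{eq:dual}
over those $y$ that are constant on their support. Hence
\begin{equation}\label{eq:chain}
 \omega(L(G)^2)\leq\rho(L(G)^2)\leq\chi_f(L(G)^2)\leq\chi(L(G)^2).
\end{equation}

\subsection{Background and Main Results}

The following conjecture dates from 1985.

\begin{conjecture}[Erd\H{o}s and Ne\v{s}et\v{r}il, see \cite{Erd,FGST89}]
\label{conj:EN}
Every graph $G$ satisfies $\chi(L(G)^2)\leq\frac54\Delta(G)^2$.
\end{conjecture}

Chung, Gy\'arf\'as, Tuza and Trotter~\cite{CGTT} proved it when $E(G)$ is a
strong clique. The bound for arbitrary strong cliques was conjectured by
Faudree, Schelp, Gy\'arf\'as and Tuza~\cite{FGST90}. It was proved for
triangle-free graphs by Cames van Batenburg, Kang and Pirot~\cite{CKP}. After
general estimates by Faron and Postle~\cite{FP} and by Kumar, Mohar and
Pragada~\cite{KMP}, it was proved in full by Lu, Qiao, Ying and
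Song~\cite{LQYS} with a computer-assisted flag algebra argument. This settles
the first term of \eqref{eq:chain}. The next two terms are covered by the
fractional form of \textbf{Conjecture~\ref{conj:EN}}.

\begin{conjecture}\label{conj:frac}
Every graph $G$ satisfies $\chi_f(L(G)^2)\leq\frac54\Delta(G)^2$.
\end{conjecture}

For bipartite graphs, Luo, Yu and Zhou~\cite{LYZ} proved that
$\chi_f(L(G)^2)\leq\Delta(G)^2$. For general graphs, the previous bounds on
the Hall ratio that we know of come from bounds on $\chi_f$ or $\chi$. The
main ones are listed in \textbf{Table~\ref{tab:known}}.

\begin{table}[ht]
\centering
\caption{Earlier upper bounds for general graphs, with $\Delta=\Delta(G)$.}
\label{tab:known}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Parameter & Authors & Upper bound & Reference\\
\hline
$\chi_f(L(G)^2)$ & \'Sleszy\'nska-Nowak & $1.75\Delta^2$ & \cite{SN}\\
\hline
$\chi(L(G)^2)$ & Davey et al. & $1.73\Delta^2$ ($\Delta$ large) & \cite{DHJKV}\\
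\hline
$\chi(L(G)^2)$ & Wang & $1.6388\Delta^2$ ($\Delta$ large) & \cite{W1}\\
\hline
$\chi(L(G)^2)$ & Wang & $1.3332\Delta^2$ ($\Delta$ large) & \cite{W2}\\
\hline
\end{tabular}
\end{table}

We do not prove \textbf{Conjecture~\ref{conj:frac}} in general, and we do not
improve the bound on $\chi(L(G)^2)$. We treat the two extreme kinds of
weighting in \eqref{eq:dual}, namely those that are constant on an arbitrary
support and those that take arbitrary positive values.

\begin{theorem}\label{thm:hall}
Let $G$ be a graph of maximum degree $\Delta$. Every $F\subseteq E(G)$
satisfies
\[
 |F|\leq\tfrac{41}{32}\Delta^2\,\nu_G(F).
\]
If no three edges of $F$ form a triangle, then
$|F|\leq\frac54\Delta^2\,\nu_G(F)$.
\end{theorem}

Thus $\rho(L(G)^2)\leq1.28125\Delta^2$ for every graph. For the Hall ratio,
this removes more than three fifths of the gap between $1.3332$ and the
conjectured coefficient. The second assertion extends the triangle-free
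theorem of~\cite{CKP} from $\nu_G(F)=1$ to all values of $\nu_G(F)$, and it
allows triangles in $G$.

\begin{theorem}\label{thm:frac}
Let $G$ be a graph of maximum degree $\Delta$. If $G$ has an optimal
weighting that is positive on every edge, then
$\chi_f(L(G)^2)\leq\frac54\Delta^2$.
\end{theorem}

The hypothesis holds whenever deleting any vertex of $L(G)^2$ lowers its
fractional chromatic number. It also holds when $G$ is edge-transitive and
when $E(G)$ is a strong clique.

For even $\Delta$, the coefficient $\frac54$ is optimal in both theorems.
Indeed, the blow-up of $C_5$ with parts of size $\frac\Delta2$ is
triangle-free, and its $\frac54\Delta^2$ edges form a strong clique.

\section{The Method of the Proof}

Both proofs start from an extremal induced matching $M$ and look at the edges
that conflict with exactly one member of $M$. This is the idea behind the
fractional version of Reed's conjecture~\cite{MR}, and
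Rautenbach~\cite{Rau} used such edges in a local search for induced
matchings. The edges that could replace a given member of $M$ form a strong
clique. A bound on the size of that clique is not enough for our purposes. We
need to know that, in a large strong clique, many pairs of edges are joined
more than once. In this section we set up the count and reduce its main
estimate to graphs in which every edge is dominating.

\subsection{Joins and Vertex Weights}

For edges $e=ab$ and $f=xz$ of a graph $\Gamma$, let $j(e,f)$ be the number
of pairs $(u,v)\in\{a,b\}\times\{x,z\}$ with $uv\in E(\Gamma)$. The edges
conflict if and only if $j(e,f)\geq1$. If they have a common endpoint, then
$j(e,f)\geq2$. Thus $j(e,f)=1$ if and only if the endpoints can be named so
that $abxz$ is an induced path, and this naming is unique. The value of
$j(e,f)$ is the same in every induced subgraph containing $e$ and $f$.

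Given vertex weights $w\colon V(\Gamma)\to[0,\infty)$, define
\begin{gather*}
 w(uv)=w_uw_v,\qquad d(v)=\sum_{u\in N_\Gamma(v)}w_u,\\
 \theta(uv)=d(u)+d(v),\qquad W(v)=\sum_{u\in N_\Gamma(v)}w_u\,d(u).
\end{gather*}
For a set $S$ of edges, put $w(S)=\sum_{e\in S}w(e)$. Every edge $ab$
satisfies
\begin{equation}\label{eq:joins}
 \sum_{f\in E(\Gamma)}w(f)\,j(ab,f)=W(a)+W(b).
\end{equation}
In particular, taking all weights equal to $1$ gives
\begin{equation}\label{eq:joins-unweighted}
 \sum_{f\in E(\Gamma)}j(e,f)\leq2\Delta(\Gamma)^2
 \qquad\text{for every }e\in E(\Gamma).
\end{equation}

For a nonempty strong clique $C$ in $\Gamma$, define
\[
 \Psi(w)=\sum_{e\in C}w(e)\bigl(3-\theta(e)\bigr),\qquad
 \Psi_\Gamma(C)=\sup_{w\geq0}\Psi(w).
\]
Small constant weights show that $\Psi_\Gamma(C)>0$. Suppose that
$\Psi_\Gamma(C)\leq K$. Replacing $w$ by $w/t$ gives
\begin{equation}\label{eq:scaled}
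 \sum_{e\in C}w(e)\bigl(3t-\theta(e)\bigr)\leq Kt^3
 \qquad\text{for all }w\geq0\text{ and }t>0.
\end{equation}
If $w(C)>0$, the choice $t=\sqrt{w(C)/K}$ gives
\begin{equation}\label{eq:average}
 \frac1{w(C)}\sum_{e\in C}w(e)\theta(e)\geq2\sqrt{\frac{w(C)}K}.
\end{equation}

\subsection{Symmetrization}

The next lemma removes all edges outside the clique. It uses the
weight-shifting argument of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem:sym}
Let $C$ be a nonempty strong clique in $\Gamma$ and put $m=\Psi_\Gamma(C)$.
There is an induced subgraph $\Gamma_0$ of $\Gamma$ with
$E(\Gamma_0)\subseteq C$, together with positive weights $w$ on
$V(\Gamma_0)$, such that $w(E(\Gamma_0))=m$ and, in $\Gamma_0$,
\begin{gather}
 W(v)=\tfrac12d(v)\bigl(3-d(v)\bigr)\quad\text{for every vertex }v,
 \label{eq:first-order}\\
 \sum_vw_v\,d(v)=\sum_vw_v\,d(v)^2=2m.\label{eq:mean}
\end{gather}
\end{lemma}

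\begin{proof}
If $w_v>3$, then every edge $e$ at $v$ has $\theta(e)>3$. Setting $w_v=0$
then removes nonpositive terms from $\Psi(w)$ and decreases no other term.
Hence the supremum can be taken over the cube $[0,3]^{V(\Gamma)}$, and it is
attained. Choose a maximizer $w$ with smallest support, and let $\Gamma_0$ be
the subgraph induced by its support.

Suppose that $uv\in E(\Gamma_0)\setminus C$. Replace $w_u$ by $w_u+s$ and
$w_v$ by $w_v-s$. No edge of $C$ contains both $u$ and $v$, so $w(e)$ and
$\theta(e)$ are affine functions of $s$ for each $e\in C$. For $e=ux\in C$,
the slope of $w(e)$ is $w_x$. The slope of $d(u)$ is $-1$ and that of $d(x)$
is at most $1$, so the slope of $\theta(e)$ is nonpositive. Consequently
$w(e)(3-\theta(e))$ is convex in $s$. By symmetry the same holds for the
edges of $C$ at $v$, and the remaining terms of $\Psi$ are affine. Therefore
$\Psi$ is convex on $[-w_u,w_v]$ and takes its maximum at an endpoint. This
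gives a maximizer with smaller support, a contradiction. Thus
$E(\Gamma_0)\subseteq C$.

For weights supported on $V(\Gamma_0)$, we now have
\[
 \Psi(w)=\tfrac32\sum_vw_v\,d(v)-\sum_vw_v\,d(v)^2.
\]
Its partial derivative in $w_v$ is $3d(v)-d(v)^2-2W(v)$, which must vanish at
our maximizer. This proves \eqref{eq:first-order}. Multiply
\eqref{eq:first-order} by $w_v$, sum over $v$, and use
$\sum_vw_vW(v)=\sum_vw_v\,d(v)^2$. We obtain
$\sum_vw_v\,d(v)^2=\sum_vw_v\,d(v)=2w(E(\Gamma_0))$. Substitution in the
formula for $\Psi$ gives $m=w(E(\Gamma_0))$, and \eqref{eq:mean} follows.
\end{proof}

Since $\Gamma_0$ is induced and $E(\Gamma_0)\subseteq C$, every edge of
$\Gamma_0$ is dominating in $\Gamma_0$. Our first application concerns
bipartite strong cliques in an arbitrary host graph, which is the setting of
a conjecture of Faron and Postle~\cite{FP}.

\begin{lemma}\label{lem:bip}
If the edges of a nonempty strong clique $C$ in $\Gamma$ form a bipartite
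graph, then $\Psi_\Gamma(C)\leq\frac98$. The same bound holds for any $C$ for
which the graph $\Gamma_0$ in \textbf{Lemma~\ref{lem:sym}} is bipartite.
\end{lemma}

\begin{proof}
In either case $\Gamma_0$ is bipartite. Let $u,v$ lie in the same part of
$\Gamma_0$. If there were vertices $x\in N(u)\setminus N(v)$ and
$x'\in N(v)\setminus N(u)$, then $ux$ and $vx'$ would not conflict. Thus the
neighborhoods of the vertices in one part form a chain. If $N(a)$ is the
largest of them, then every edge has exactly one endpoint in $N(a)$. By
\eqref{eq:first-order}, $m=W(a)=\frac12d(a)(3-d(a))\leq\frac98$.
\end{proof}

\section{The Proof of the Bound
\texorpdfstring{$\frac{41}{32}\Delta^2$}{41/32 Delta squared}}

In this section, we prove \textbf{Theorem~\ref{thm:hall}}. We first bound
$\Psi_\Gamma(C)$. We then apply this bound with two different weightings to
find an edge of the clique with many joins, and finish with an exchange
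argument.

\subsection{A Weighted Bound for Strong Cliques}

\begin{theorem}\label{thm:psi}
Every nonempty strong clique $C$ in a graph $\Gamma$ satisfies
$\Psi_\Gamma(C)\leq\frac{41}{32}$. If $C$ contains no triangle, then
$\Psi_\Gamma(C)\leq\frac54$.
\end{theorem}

\begin{proof}
Take $\Gamma_0$, $w$ and $m$ from \textbf{Lemma~\ref{lem:sym}}. All
neighborhoods and weighted degrees below refer to $\Gamma_0$. By
\textbf{Lemma~\ref{lem:bip}}, we may assume that $\Gamma_0$ is not bipartite.
Put $\beta=1$ if $C$ contains no triangle and $\beta=\frac98$ otherwise. We
show that $m\leq1+\frac\beta4$.

Suppose first that $d(v)>\frac52$ for some $v$. By \eqref{eq:first-order},
$W(v)<\frac58$ and $W(v)/d(v)<\frac14$. The latter ratio is a weighted
average of $d(u)$ over $u\in N(v)$, so some neighbor $u$ has
$d(u)<\frac14$, and hence $W(u)<\frac38$. Since $uv$ is dominating,
\eqref{eq:joins} gives $m\leq W(u)+W(v)<1$. We may therefore assume that
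$d(v)\leq\frac52$ for every $v$.

Fix an ordered pair $(a,b)$ of adjacent vertices, and put
\[
 X=N(b)\setminus N(a),\qquad Z=V(\Gamma_0)\setminus\bigl(N(a)\cup N(b)\bigr),
 \qquad R=\Gamma_0[X\cup Z].
\]
Let $B(a,b)$ be the set of edges $xz$ with $x\in X$ and $z\in Z$. These are
exactly the edges for which $abxz$ is an induced path. Write $\theta_R$ for
the function $\theta$ computed in $R$. We claim that
\begin{equation}\label{eq:side}
 \sum_{xz\in B(a,b)}w(xz)\bigl(3t-\theta_R(xz)\bigr)\leq\beta t^3
 \qquad\text{for every }t>0.
\end{equation}
For $\beta=\frac98$, this follows from \textbf{Lemma~\ref{lem:bip}} and
\eqref{eq:scaled}, because $B(a,b)$ is empty or a bipartite strong clique
in $R$.

For $\beta=1$, the graph $\Gamma_0$ is triangle-free and not bipartite. Apart
from isolated vertices, it is then a blow-up of $C_5$. This is known
from~\cite{CGTT}, and we recall the argument. A shortest odd cycle is
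induced, and it has length five because any two edges conflict. Write it as
$c_0c_1c_2c_3c_4$, with indices modulo five. No vertex has more than two
neighbors on the cycle. For every edge $uv$, the set $N(u)\cup N(v)$ meets
each cycle edge, so it contains at least three cycle vertices. If $uc_i$ is
an edge, then it conflicts with $c_{i+2}c_{i+3}$, so $u$ has a second
neighbor on the cycle. Thus every nonisolated vertex lies in one of the sets
$U_i$ of vertices whose cycle neighbors are $c_{i-1}$ and $c_{i+1}$. As there
are no triangles, edges join only consecutive sets. Finally, for $u\in U_i$
and $v\in U_{i+1}$, the conflict between $uc_{i-1}$ and $vc_{i+2}$ forces the
edge $uv$.

It follows that $E(R)=B(a,b)$ is the edge set of a complete bipartite graph.
If its parts have weights $p$ and $q$, then the left side of \eqref{eq:side}
is $pq(3t-p-q)$. This is at most $t^3$ by the inequality of arithmetic and
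geometric means, which proves the claim.

Let $xz\in B(a,b)$. For every $u\in N(a)$, the edges $au$ and $xz$ conflict,
while $a$ is adjacent to neither $x$ nor $z$. Hence
$N(a)\subseteq N(x)\cup N(z)$. Since $N(a)$ is disjoint from $R$, we obtain
$\theta_R(xz)\leq\theta(xz)-d(a)$. Taking $3t=d(b)+\frac12$ in
\eqref{eq:side} gives
\begin{equation}\label{eq:transfer}
 \sum_{xz\in B(a,b)}w(xz)\Bigl(\tfrac12+\theta(ab)-\theta(xz)\Bigr)
 \leq\frac\beta{27}\Bigl(d(b)+\tfrac12\Bigr)^3.
\end{equation}
Let $\Pi$ be the sum of $w_aw_bw_xw_z$ over all ordered induced paths $abxz$.
Multiply \eqref{eq:transfer} by $w(ab)$ and sum over $(a,b)$. The terms
$\theta(ab)-\theta(xz)$ cancel between each path and its reverse, so
\begin{equation}\label{eq:paths}
 \Pi\leq\frac{2\beta}{27}\sum_vw_v\,d(v)\Bigl(d(v)+\tfrac12\Bigr)^3.
\end{equation}

Every ordered pair of edges has $j(e,f)\geq1$, and the pairs with $j(e,f)=1$
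have total weight $\Pi$. Therefore \eqref{eq:joins} gives
\[
 2m^2\leq\sum_{e,f}w(e)w(f)\,j(e,f)+\Pi=\sum_vw_v\,d(v)W(v)+\Pi.
\]
Choose a random vertex $v$ with probability $w_v\,d(v)/(2m)$, and put
$\varepsilon=d(v)-1$. By \eqref{eq:mean}, this is a probability distribution
and $\mathbb E\varepsilon=0$. Dividing the last inequality by $2m$ and using
\eqref{eq:first-order} and \eqref{eq:paths}, we obtain
\begin{align*}
 m&\leq\mathbb E\left[\frac{(1+\varepsilon)(2-\varepsilon)}2
      +\frac{2\beta}{27}\Bigl(\frac32+\varepsilon\Bigr)^3\right]\\
  &=1+\frac\beta4+\mathbb E\left[\varepsilon^2
      \Bigl(\frac\beta3-\frac12+\frac{2\beta}{27}\varepsilon\Bigr)\right].
\end{align*}
Since $\varepsilon\leq\frac32$, the last factor is at most
$\frac{4\beta}9-\frac12\leq0$. Hence $m\leq1+\frac\beta4$.
\end{proof}

\subsection{An Edge with Many Joins}

\begin{lemma}\label{lem:many}
Let $\Gamma$ have maximum degree at most $\Delta$, and let $C$ be a nonempty
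strong clique in $\Gamma$. Suppose that $K\geq\frac54$ and
$\Psi_\Gamma(C)\leq K$. Then some $f\in C$ satisfies
\[
 \sum_{e\in E(\Gamma)}j(f,e)\geq2|C|-(2K-2)\Delta^2.
\]
\end{lemma}

\begin{proof}
Give every vertex weight $\frac1\Delta$, so that $d(v)\leq1$ for all $v$. Put
$m=w(C)=|C|/\Delta^2$ and $D(uv)=W(u)+W(v)$. By \eqref{eq:joins}, we need an
edge $f\in C$ with $D(f)\geq2m-2K+2$. Every $f\in C$ has $D(f)\geq m$, so we
may assume that $m>2K-2$. Put $\sigma=\sqrt{m/K}$. Then
$\sigma^2>2-\frac2K\geq\frac25$, and in particular $\sigma>\frac58$.

By \eqref{eq:average}, the average of $\theta$ over $C$ is at least
$2\sigma$. Hence $\sigma\leq1$. Define new weights $w'_v=w_v\,d(v)$. Since
$d(u)d(v)\geq\theta(uv)-1$, we have
\[
 w'(C)=\sum_{uv\in C}w(uv)\,d(u)d(v)\geq m(2\sigma-1).
\]
The weighted degree of $v$ with respect to $w'$ is $W(v)$. Applying
\eqref{eq:average} to $w'$ therefore gives an edge $f\in C$ with
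\[
 D(f)\geq2\sqrt{w'(C)/K}\geq2\sigma\sqrt{2\sigma-1}.
\]
On the other hand,
\[
 2m-2K+2=2-2K(1-\sigma^2)\leq2-\tfrac52(1-\sigma^2)=\tfrac12(5\sigma^2-1).
\]
Write $s=\sqrt{2\sigma-1}$, so that $\frac12<s\leq1$ and $2\sigma=1+s^2$.
Then
\[
 2\sigma\sqrt{2\sigma-1}-\tfrac12(5\sigma^2-1)
 =\tfrac18(1-s)(5s^3-3s^2+7s-1)\geq0,
\]
because $7s-3s^2-1\geq4s-1>0$. This proves the lemma.
\end{proof}

\subsection{The Exchange Argument}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:hall}}]
We may assume that $F\ne\varnothing$. Put $K=\frac54$ if $F$ contains no
triangle and $K=\frac{41}{32}$ otherwise. For $f\in F$, let $c(f)$ be the
number of edges of $F$ that conflict with $f$, including $f$. Among the
induced matchings $M\subseteq F$ of size $\nu_G(F)$, choose one that
minimizes $\sum_{g\in M}c(g)$.

For $g\in M$, let $\Gamma_g$ be the subgraph of $G$ induced by the vertices
that have no neighbor in $V(M\setminus\{g\})$. Its edges are exactly the
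edges of $G$ that conflict with no member of $M\setminus\{g\}$. Put
$C_g=F\cap E(\Gamma_g)$, and note that $g\in C_g$. Two nonconflicting edges
of $C_g$ could replace $g$ and enlarge $M$, so $C_g$ is a strong clique in
$\Gamma_g$. Any one edge of $C_g$ can replace $g$, so $c(g)\leq c(f)$ for all
$f\in C_g$.

By \textbf{Theorem~\ref{thm:psi}}, we can apply \textbf{Lemma~\ref{lem:many}}
to $C_g$ in $\Gamma_g$. Let $f$ be the resulting edge. An edge of $F$ that
conflicts with $f$ either belongs to $C_g$ or lies outside $\Gamma_g$. Using
\eqref{eq:joins-unweighted}, we obtain
\begin{align*}
 c(g)\leq c(f)&\leq|C_g|+\sum_{e\in E(G)\setminus E(\Gamma_g)}j(f,e)\\
 &\leq|C_g|+2\Delta^2-\sum_{e\in E(\Gamma_g)}j(f,e)\leq2K\Delta^2-|C_g|.
\end{align*}

Every edge of $F$ conflicts with a member of $M$, by the maximality of $M$.
If it conflicts with only one member $g$, then it belongs to $C_g$. Thus
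every edge of $F$ is counted at least twice in the following sum, and
\[
 2|F|\leq\sum_{g\in M}\bigl(c(g)+|C_g|\bigr)\leq2K\Delta^2|M|.\qedhere
\]
\end{proof}

\section{The Proof of the Fractional Bound
\texorpdfstring{$\frac54\Delta^2$}{5/4 Delta squared}}

In this section, we prove \textbf{Theorem~\ref{thm:frac}}. For general
weights, only edges of equal weight can be exchanged, and we cannot choose
which edge of a strong clique to examine. We therefore work with the heaviest
edges, and we need an estimate that holds for every weighting of the clique.

\subsection{A Spectral Bound for Dominating Edges}

\begin{theorem}\label{thm:spectral}
Let $\Gamma$ have maximum degree at most $\Delta$, and let $C$ be a set of
dominating edges of $\Gamma$. For all nonnegative numbers
$(\lambda_e)_{e\in C}$,
\[
 \sum_{e,f\in C}\lambda_e\lambda_f\bigl(2-j(e,f)\bigr)
 \leq\frac{\Delta^2}2\sum_{e\in C}\lamb_{}da_e^2.
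\]
\end{theorem}

The proof uses the following lemma. Its second case follows the
maximum-degree count for bipartite strong cliques in~\cite{FGST90,FP}.

\begin{lemma}\label{lem:side}
Under the hypotheses of \textbf{Theorem~\ref{thm:spectral}}, put
$r(a,z)=\exp\bigl(\frac2\Delta(d_\Gamma(a)-d_\Gamma(z))\bigr)$. Fix an
ordered pair $(a,b)$ with $ab\in C$. Then
\[
 \sum_{(x,z)}r(a,z)\leq\frac{\Delta^2}4,
\]
where the sum is over all $(x,z)$ such that $xz\in C$ and $abxz$ is an
induced path.
\end{lemma}

\begin{proof}
Put $X=N(b)\setminus N(a)$, $Z=V(\Gamma)\setminus(N(a)\cup N(b))$ and
$R=\Gamma[X\cup Z]$. The set $Z$ is independent because $ab$ is dominating.
Let $B$ be the set of edges of $C$ between $X$ and $Z$, which we may assume
to be nonempty. Give each edge $xz\in B$, with $z\in Z$, the weight
$r_z=r(a,z)$. We must bound the total weight $T$ of $B$.

Every $xz\in B$ is dominating, so $N(a)\subseteq N(x)\cup N(z)$. Therefore
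\begin{equation}\label{eq:ore}
 d_R(x)+d_R(z)\leq\Theta_z:=\Delta+d_\Gamma(z)-d_\Gamma(a).
\end{equation}
We have $r_z=\exp(2-2\Theta_z/\Delta)$, and $s\exp(1-s)\leq1$ for $s\geq0$.
Hence, for every real $k$ and every $z\in Z$ incident with an edge of $B$,
\begin{equation}\label{eq:quadratic}
 r_z\,k(\Theta_z-k)\leq\tfrac14r_z\Theta_z^2\leq\tfrac14\Delta^2.
\end{equation}
Choose a vertex at which the total weight of the incident edges of $B$ is
largest. Let $\delta$ be this weight, let $S$ be the set of other endpoints
of these edges, and put $k=|S|$.

Suppose first that the chosen vertex is $z\in Z$, so that $\delta=kr_z$.
Choose $x\in S$ with $|N(x)\cap Z|$ as large as possible. We claim that every
edge $x'z'\in B$, with $z'\in Z$, has an endpoint in
$N_R(x)\cup(N_R(z)\setminus S)$. If not, then neither $x'$ nor $z'$ is
adjacent to $x$, and the conflict with $xz$ forces $x'\in S$. For each
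$u\in N(x)\cap Z$, the edge $x'z'$ conflicts with $xu$. Since $Z$ is
independent, $u$ is adjacent to $x'$. Thus $N(x')\cap Z$ contains both
$N(x)\cap Z$ and the further vertex $z'$, contrary to the choice of $x$. The
claim, \eqref{eq:ore} and \eqref{eq:quadratic} give
\[
 T\leq\delta\bigl(d_R(x)+d_R(z)-k\bigr)\leq r_z\,k(\Theta_z-k)
 \leq\tfrac14\Delta^2.
\]

Suppose now that the chosen vertex is $x\in X$, so that
$\delta=\sum_{z\in S}r_z$. Let $Y$ be the set of vertices of $X$ that are
adjacent to all of $S$. If $x'z'\in B$ has no endpoint in $N_R(x)$, then its
conflicts with the edges from $x$ to $S$ force $x'\in Y$. Hence each edge of
$B$ has an endpoint in $N_R(x)\setminus S$, has an endpoint in $Y$, or joins
$S$ to $X\setminus Y$. It follows that
\begin{align*}
 T&\leq\delta\bigl(d_R(x)-k\bigr)+\delta|Y|
      +\sum_{z\in S}r_z\bigl(d_R(z)-|Y|\bigr)\\
  &=\sum_{z\in S}r_z\bigl(d_R(x)+d_R(z)-k\bigr)
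   \leq\sum_{z\in S}r_z(\Theta_z-k)\leq\tfrac14\Delta^2,
\end{align*}
where the last step applies \eqref{eq:quadratic} to each of the $k$ terms.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:spectral}}]
Only pairs with $j(e,f)=1$ contribute positive terms. They correspond to the
ordered induced paths $abxz$ with $ab,xz\in C$. Since $r(a,z)r(z,a)=1$, each
such path satisfies
\[
 \lambda_{ab}\lambda_{xz}
 \leq\tfrac12r(a,z)\lambda_{ab}^2+\tfrac12r(z,a)\lambda_{xz}^2.
\]
Sum over the paths. Reversing a path exchanges the two terms on the right, so
the sum is at most $\sum_{abxz}r(a,z)\lambda_{ab}^2$. By
\textbf{Lemma~\ref{lem:side}}, each of the two orientations of an edge
$e\in C$ contributes at most $\frac14\Delta^2\lambda_e^2$.
\end{proof}

\subsection{Exchanging the Heaviest Edges}

We use a fractional coloring of maximum entropy. Such colorings have a
product form, a fact that Kahn~\cite{Kahn} exploited for ordinary matchings.

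\begin{proof}[Proof of \textbf{Theorem~\ref{thm:frac}}]
Put $K=\chi_f(L(G)^2)$. By the Goldman--Tucker theorem~\cite{GT}, a feasible
pair of dual linear programs has strictly complementary optimal solutions.
Here this gives an optimal fractional coloring $x$ and an optimal weighting
$y$ such that
\[
 x_M>0\iff y(M)=1,\qquad\qquad y_e>0\iff\sum_{M\ni e}x_M=1.
\]
Some optimal weighting is positive on every edge, so complementary slackness
gives $\sum_{M\ni e}x_M=1$ for every $e$. Hence $y$ is also positive on every
edge.

Let $\mathcal M$ be the family of induced matchings with $y(M)=1$. Consider
the probability distributions on $\mathcal M$ under which every edge is
chosen with probability exactly $\frac1K$. The distribution $x/K$ is one of
them and has full support. Therefore the one of maximum entropy, say $\mu$,
also has full support. By Lagrange multipliers, there are positive numbers
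$\gamma$ and $\lambda_e$ such that
\[
 \mu(M)=\gamma\prod_{e\in M}\lambda_e\qquad\text{for all }M\in\mathcal M.
\]

Let $y_*$ be the largest value of $y$, and let $F$ be the set of edges with
$y_e=y_*$. Let $\mathcal A$ be the family of induced matchings $A$ with
$y(A)=1-y_*$. For $A\in\mathcal A$, let $\Gamma_A$ be the subgraph induced by
the vertices that have no neighbor in $V(A)$, and put
\[
 C_A=F\cap E(\Gamma_A),\qquad p(A)=\gamma\prod_{e\in A}\lambda_e.
\]
For $g\in C_A$, the matching $A\cup\{g\}$ belongs to $\mathcal M$ and has
probability $p(A)\lambda_g$. Moreover, $g$ is dominating in $\Gamma_A$.
Otherwise a further edge of $\Gamma_A$ could be added to $A\cup\{g\}$, and
since $y$ is positive this would give an induced matching of weight greater
than $1$. Removing an edge $f\in F$ from the members of $\mathcal M$ that
contain it gives
\begin{equation}\label{eq:marginal}
 \sum_{A:\,f\in C_A}p(A)\lambda_f=\frac1K\qquad\text{for every }f\in F.
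\end{equation}

Fix $f\in F$. Every $M\in\mathcal M$ contains an edge that conflicts with
$f$, since otherwise $f$ could be added to $M$. If there are at least two
such edges, then $\sum_{e\in M}j(f,e)\geq2$. Suppose that there is just one,
say $g$. Then $f$ can replace $g$, so $y_g\geq y_f$ and $g\in F$. In this
case $M=A\cup\{g\}$ with $A\in\mathcal A$ and $f,g\in C_A$, and
$\sum_{e\in M}j(f,e)=j(f,g)$. Conversely, each pair $(A,g)$ with
$f,g\in C_A$ arises in this way from exactly one $M$. Taking expectations and
using \eqref{eq:joins-unweighted}, we obtain
\[
 2-\frac{2\Delta^2}K
 \leq\mathbb E\Bigl[2-\sum_{e\in M}j(f,e)\Bigr]
 \leq\sum_{A:\,f\in C_A}p(A)\sum_{g\in C_A}\lambda_g\bigl(2-j(f,g)\bigr).
\]
Multiply by $\lambda_f$ and sum over $f\in F$. Applying
\textbf{Theorem~\ref{thm:spectral}} in each $\Gamma_A$, and then
\eqref{eq:marginal}, gives
\begin{align*}
 \Bigl(2-\frac{2\Delta^2}K\Bigr)\sum_{f\in F}\lambda_f
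 &\leq\sum_{A\in\mathcal A}p(A)\sum_{f,g\in C_A}
       \lambda_f\lambda_g\bigl(2-j(f,g)\bigr)\\
 &\leq\frac{\Delta^2}2\sum_{A\in\mathcal A}p(A)\sum_{f\in C_A}\lambda_f^2
  =\frac{\Delta^2}{2K}\sum_{f\in F}\lambda_f.
\end{align*}
Thus $2K-2\Delta^2\leq\frac12\Delta^2$, and so $K\leq\frac54\Delta^2$.
\end{proof}

\subsection{The Remaining Gap}

Positivity of $y$ was needed only to show that the edges of $C_A$ are
dominating. \textbf{Theorem~\ref{thm:spectral}} is false for arbitrary strong
cliques. Let $\Gamma$ be the $8$-cycle together with its four long diagonals,
and let $C$ consist of the cycle and two consecutive diagonals. Then $C$ is a
strong clique of ten edges. It has $48$ ordered pairs with $j=1$ and none
with $j>2$, whereas $\frac12\Delta^2|C|=45$. Edges of weight zero need not
appear in the count \eqref{eq:joins-unweighted}, and a proof of
\textbf{Conjecture~\ref{conj:frac}} along these lines would have to use this
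saving. \textbf{Lemma~\ref{lem:many}} does so when all the $\lambda_e$ are
equal and all the edges outside the clique have weight zero.

\end{document}
```

Correction: in the display of Theorem 4.1, `\lamb_{}da_e^2` should read `\lambda_e^2`, so the right-hand side is $\frac{\Delta^2}{2}\sum_{e\in C}\lambda_e^2$.
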